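\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf\Gamma}
\newcommand{\M}{\mathbb M}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wch}{W^{\mathrm{ch}}}
\newcommand{\ol}{\overline}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\begin{center}
{\Large\bf Weak solutions of a three-dimensional system\\
for phase separation and damage in solids\\[1mm]
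with concentration dependent gradient energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it Keywords:} Cahn--Larch\'e system, multi-component alloys, anisotropic surface tension, damage, weak solutions, critical growth, small energy regularity, defect measures.

\begin{abstract}
We consider a multi-component Cahn--Larch\'e system in three dimensions in which the mobility, the stiffness and the anisotropic gradient energy tensor all depend on the concentration. We prove that global weak solutions exist for all initial data of finite energy. The result persists under coupling with irreversible damage, if the stiffness depends on the damage variable instead of the concentration. The equation for the chemical potential is an elliptic system of harmonic map type for which no monotonicity formula is available. The main step is a small energy regularity theorem for such systems which does not use one.
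\end{abstract}

\section{Introduction}

The lifetime of a solder joint is governed by its microstructure. The alloy separates into phases, the phases coarsen, and the resulting stresses damage the material. The phases differ in their diffusive, elastic and interfacial properties, so a quantitative model needs coefficients which vary with the composition. Expressions for the stiffness and for the gradient energy coefficients have been derived from atomistic models in \cite{BDM07}.

Phase separation in an elastic body is described by the Cahn--Larch\'e system. For a constant gradient energy tensor $\G$, weak solutions with any number of components were constructed in \cite{Gar03}. A scalar gradient coefficient depending on a scalar concentration is treated in \cite{BCD02,SP13}. For concentration dependent tensors, Paw{\l}ow and Zaj\c{a}czkowski \cite{PZ08} obtained measure-valued solutions.

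The coupling with the gradient damage model of \cite{FN96} is due to Heinemann and Kraus \cite{HK11,HK13}. They introduced the notion of weak solution used below; see \cite{LRR24} for more recent work on it. Bonetti, Heinemann, Kraus and Segatti \cite{BHKS15} extended the theory to different elastic laws for sound and damaged material. They point out the difficulty caused by phase dependent mobility, stiffness and surface tension, and they keep the mobility and $\G$ constant. To our knowledge, existence of weak solutions in three dimensions has remained open for several components and a general tensor $\G(c)$, even without elasticity.

The obstacle is the equation for the chemical potential,
\begin{equation}\label{eq:intro}
-\dv(\G(c)\nabla c)+\tfrac12\G_{,c}(c)\nabla c:\nabla c=w-\Wch_{,c}-\Wel_{,c}.
\end{equation}
The energy bounds the quadratic term only in $L^1$, so this term may leave a measure behind in the limit. If $\G$ is isotropic in space, the left-hand side is the harmonic map operator of a Riemannian metric. In dimensions $n\ge3$, the regularity and compactness theory for that operator rests on a monotonicity formula \cite{Sch84,CS89,Bet93,Lin99}. No such formula is known for anisotropic tensors. Minimizers can be handled without it \cite{GG82,HKL86}. However, minimality in a time-discrete scheme gives information only on length scales which vanish with the time step.

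The aim of this work is to remove this obstacle in three dimensions. We prove a small energy regularity theorem for critical points of arbitrary anisotropic quadratic energies (Theorem \ref{thm:decay}). From it we deduce global existence of weak solutions (Theorem \ref{thm:main}). No smallness, isotropy or sign condition is imposed on $\G$ or $\G_{,c}$.

The idea is as follows. Suppose that the energy decay fails at arbitrarily small energy levels, and take balls of almost minimal radius on which it fails. Decay holds on smaller balls, so the energy which concentrates in the limit is quantized. In suitable units, it lives on a set of finite length and has density at least one. Stationarity forbids free ends. We find a point where this set is a single line of density less than two, and follow the line down to the scale where the approximate solution is regular. There it has to turn back, which costs density two. The defect measures and the selection of good slices go back to Lin \cite{Lin99}, and the treatment of tangent measures of a divergence-free stress to Ambrosio and Soner \cite{AS97}. The induction on scales and the counting argument appear to be new.

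We do not cover a stiffness tensor which depends on the concentration and on the damage variable at the same time. In contrast to \cite{BHKS15}, the elastic energy is non-degenerate.

Section \ref{sec:model} contains the model, the assumptions, the weak formulation and the main results. The decay theorem is proved in Section \ref{sec:decay} and the existence theorem in Section \ref{sec:ex}.

\section{Modeling}\label{sec:model}

An alloy with $N\ge2$ components occupies a domain $\Omega\subset\R^3$. Its state is given by the displacement $u$, the vector $c\in\R^m$ of the $m=N-1$ independent concentrations, and the damage variable $z\in[0,1]$. Sound material corresponds to $z=1$. We write $e(u)=\frac12(\nabla u+\nabla u^T)$.

\subsection{Energies and evolutionary equations}

The free energy is
\[
\E(u,c,z)=\int_\Omega\Big(\tfrac12\G(c)\nabla c:\nabla c+\tfrac12|\nabla z|^2+\Wch(c)+\Wel(e(u),c,z)\Big)\,dx .
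\]
As in \cite{BHKS15}, the elastic energy is a mixture of two densities:
\[
\Wel=\Phi(z)W_1+(1-\Phi(z))W_2,\qquad
W_i(e,c)=\tfrac12\mathbb C_i(c)(e-e^*(c)):(e-e^*(c)).
\]
The evolution system is
\begin{equation}\tag{S}\label{S}
\begin{aligned}
&\textit{Diffusion:}&\partial_tc&=\dv(\M(c,z)\nabla w),\quad w\text{ given by \eqref{eq:intro}},\\
&\textit{Balance of forces:}&0&=\dv\Wel_{,e},\\
&\textit{Damage evolution:}&0&\in\beta\partial_tz-\alpha+\partial I_{(-\infty,0]}(\partial_tz)-\Delta z+\Wel_{,z}.
\end{aligned}
\end{equation}
We prescribe $c(0)=c^0$, $z(0)=z^0$, and $u=b$ on a part $D$ of $\partial\Omega$. All other boundary conditions are the natural ones.

\subsection{Notation}

A comma denotes a partial derivative. The space $H^1_D$ consists of the fields in $H^1(\Omega;\R^3)$ which vanish on $D$. Matrix fields have a row-wise divergence, and measures converge locally weakly$^*$. We use the following standard facts in $\R^3$.
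\begin{itemize}
\item[(F1)] If a Radon measure $\mu$ satisfies $\limsup_{s\to0}\mu(B_s(y))/(2s)\ge\vartheta$ for all $y$ in a Borel set $E$, then $\mu(E)\ge\vartheta\Ha^1(E)$ \cite[Theorem 2.56]{AFP00}.
\item[(F2)] If $f$ is real-valued and $1$-Lipschitz, then $\int_\R\#(E\cap\{f=t\})\,dt\le\Ha^1(E)$ for Borel sets $E$ \cite[2.10.25]{Fed69}.
\item[(F3)] A set of $\sigma$-finite $\Ha^1$-measure has zero $H^1$-capacity \cite[Section 4.7]{EG92}.
\item[(F4)] Let $\A_0$ be positive definite and constant on either side of a plane. If $\dv(\A_0\nabla v)=0$ in $B_R(y)$, then $\sup_{B_{R/2}(y)}|\nabla v|^2\le CR^{-3}\int_{B_R(y)}|\nabla v|^2$, with $C$ depending only on $m$ and the ellipticity bounds \cite{CKV86}.
\end{itemize}

\subsection{Assumptions}

\begin{itemize}
\item[(A1)] {\it Setting.} $T,\beta>0$ and $\alpha\ge0$. $\Omega$ is a bounded Lipschitz domain, and $D\ne\emptyset$ is relatively open in $\partial\Omega$. There is a closed set $Z\subset\partial\Omega$ with $\Ha^1(Z)<\infty$, containing the relative boundary of $D$, outside of which $\partial\Omega$ is of class $C^2$. (Lipschitz polyhedra are allowed.)
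\item[(A2)] {\it Tensors.} $\G(c)$ and $\M(c,z)$ are symmetric operators on $\R^{m\times3}$, and $\mathbb C_1(c)\ge\mathbb C_2(c)$ are symmetric operators on $\R^{3\times3}_{\rm sym}$. All are bounded and uniformly positive definite. $\M$ is continuous. $\G$, $\mathbb C_i$ and $e^*$ are $C^1$ with bounded derivatives.
\item[(A3)] {\it Energy densities.} $0\le\Wch\in C^1(\R^m)$ and $|\Wch_{,c}|\le C(1+|c|^3)$. The function $\Phi\in C^1([0,1])$ is convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi(1)=1$. We set $\Phi=0$ on $(-\infty,0)$.
\item[(A4)] {\it Coupling.} Either (a) $\mathbb C_1=\mathbb C_2$, or (b) $\mathbb C_1$ and $\mathbb C_2$ do not depend on $c$.
\end{itemize}
Case (a) contains the Cahn--Larch\'e system with all coefficients depending on $c$. In case (b), damage weakens the material, and $\G$, $\M$, $e^*$ still depend on $c$.

\subsection{Weak formulation}

For $\zeta\in H^1\cap L^\infty(\Omega;\R^m)$ we set
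\[
\langle\xi(u,c,z),\zeta\rangle=\int_\Omega\G(c)\nabla c:\nabla\zeta
+\Big(\tfrac12\G_{,c}(c)\nabla c:\nabla c+\Wch_{,c}(c)+\Wel_{,c}(e(u),c,z)\Big)\cdot\zeta\,dx .
\]
The following definition is that of \cite{HK11,BHKS15}.

\begin{definition}[Weak solution]\label{def:weak}
A quadruple $(u,c,w,z)$ is a weak solution of \eqref{S} if it has the following properties.
\begin{itemize}
\item[(i)] Spaces. $u-b\in L^\infty(0,T;H^1_D)$, $c\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)')$, $w\in L^2(0,T;H^1)$ and $z\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. Moreover $c(0)=c^0$, $z(0)=z^0$, $z\ge0$ and $\partial_tz\le0$.
\item[(ii)] Diffusion. For a.e.\ $t$ and all $\zeta\in H^1\cap L^\infty(\Omega;\R^m)$,
\begin{equation}\label{eq:pot}
\langle\partial_tc,\zeta\rangle=-\int_\Omega\M(c,z)\nabla w:\nabla\zeta,\qquad
\int_\Omega w\cdot\zeta=\langle\xi(u,c,z),\zeta\rangle .
\end{equation}
\item[(iii)] Balance of forces. $\int_\Omega\Wel_{,e}:e(\zeta)=0$ for a.e.\ $t$ and all $\zeta\in H^1_D$.
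\item[(iv)] Damage variational inequality. For a.e.\ $t$ and all $\zeta\in H^1\cap L^\infty(\Omega)$ with $\zeta\le0$,
\[
0\le\int_\Omega\nabla z\cdot\nabla\zeta+(\Wel_{,z}-\alpha+\beta\partial_tz)\zeta .
\]
\item[(v)] Energy inequality. Let $u^0$ be the equilibrium displacement for $b(0),c^0,z^0$. For a.e.\ $t$,
\begin{multline*}
\E(u(t),c(t),z(t))+\int_0^t\!\!\int_\Omega\big(\alpha|\partial_tz|+\beta|\partial_tz|^2+\M(c,z)\nabla w:\nabla w\big)\\
\le\E(u^0,c^0,z^0)+\int_0^t\!\!\int_\Omega\Wel_{,e}:e(\partial_tb).
\end{multline*}
\end{itemize}
\end{definition}
We abbreviate the second identity in \eqref{eq:pot} as $w=\xi(u,c,z)$.

\subsection{Main results}

\begin{theorem}[Existence theorem]\label{thm:main}
Assume (A1)--(A4). Let $b\in W^{1,1}(0,T;C^2(\ol\Omega;\R^3))$, $c^0\in H^1(\Omega;\R^m)$ and $z^0\in H^1(\Omega;[0,1])$. Then \eqref{S} has a weak solution. For a.e.\ $t$, its concentration $c(t)$ is locally H\"older continuous in $\ol\Omega$ outside a compact set of $\sigma$-finite $\Ha^1$-measure.
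\end{theorem}

The second result is local. Fix $L\ge1$ and a nondecreasing function $\omega:(0,\infty)\to[0,1]$ with $\omega(0+)=0$.

\begin{definition}[Admissible quadruple]\label{def:adm}
Let $B\subset\R^3$ be a ball of radius at most $1$. Let $c\in H^1(B;\R^m)$, let $\A$ be a field of symmetric operators on $\R^{m\times3}$, and let $g,h\in L^2(B)$ be nonnegative. Set
\[
F=\tfrac12\A\nabla c:\nabla c,\qquad\T=F\,\mathrm{Id}-(\nabla c)^T\A\nabla c .
\]
We call $(c,\A,g,h)$ admissible if the following holds for all concentric balls $B_s\subset B_r\subset B$.
\begin{itemize}
\item[(H1)] $L^{-1}\le\A\le L$ and $\|g\|_{L^2}\le L$. On either side of some plane, $\A\in H^1$ and $|\nabla\A|\le L(1+|\nabla c|)$.
\item[(H2)] $|\int\A\nabla c:\nabla\zeta|\le L\int(|\nabla c|^2+h^2+g)|\zeta|$ for all $\zeta\in H^1_0\cap L^\infty(B;\R^m)$.
\item[(H3)] $|\int\T:\nabla\psi|\le L\int h^2|\nabla\psi|+L\int(|\nabla c|^2+h^2+g|\nabla c|)|\psi|$ for all $\psi\in C^1_c(B;\R^3)$.
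\item[(H4)] $\int_{B_s}h^2\le\big[L(s/r)^2+\omega\big(r+r^{-1}\int_{B_r}|\nabla c|^2\big)\big]\int_{B_r}h^2+r^{7/4}$.
\item[(H5)] $\int_{B_{r/2}}|\nabla c|^2\le Lr^{-2}\int_{B_r}|c-(c)_r|^2+L\int_{B_r}h^2+C_*r^2$. Here $(c)_r$ is the mean over $B_r$, and $C_*<\infty$ may depend on the quadruple.
\end{itemize}
\end{definition}

Conditions (H2) and (H3) express criticality under outer and inner variations. The function $h$ will carry the elastic energy. For a weight $K\ge1$, define
\[
\Theta(x,r)=\frac1{2r}\int_{B_r(x)}(F+Kh^2)+r^{1/2}.
\]

\begin{theorem}[Decay theorem]\label{thm:decay}
There are $K\ge1$, $\eps>0$ and $\theta\in(0,\frac1{16}]$, depending only on $m$, $L$ and $\omega$, such that for every admissible quadruple and every $B_r(x)\subset B$ with $\Theta(x,r)\le\eps$,
\begin{equation}\label{eq:decay}
\Theta(x,\theta r)\le\tfrac12\Theta(x,r).
\end{equation}
\end{theorem}

\begin{remark}\rm
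The essential point is that the constants do not depend on $C_*$. Condition (H5) is qualitative, and holds for every Lipschitz map. Hence the theorem applies, with $g=h=0$, to all critical points $c\in C^2(\ol B)$ of $\int\G(c)\nabla c:\nabla c$. It also applies if $c$ is constrained to a smooth compact submanifold of $\R^m$, as in the Oseen--Frank model. In that case take $\A=P\G P+\mathrm{Id}-P$, where $P(c)$ is the tangent projection; then (H2) follows by testing with $P\zeta$. Thus the small energy regularity theorem of \cite{Sch84} has a counterpart for all these anisotropic energies in three dimensions.
\end{remark}

\section{Energy decay without a monotonicity formula}\label{sec:decay}

A \emph{blow-up sequence} in a convex open set $G\subset\R^3$ consists of admissible quadruples $(c_k,\A_k,g_k,h_k)$ on balls $B^k$, weights $K_k\to\infty$, centres $x_k$, radii $r_k$ and levels $\eps_k$ with
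\[
r_k^{1/2}\le\eps_k\le3K_k^{-4}.
\]
For every compact $E\subset G$, we require that $x_k+r_kE\subset B^k$ for large $k$ and that
\[
\lambda_k(E):=\frac1{\eps_kr_k}\int_{x_k+r_kE}(F_k+K_kh_k^2)
\]
stays bounded. Let $v_k(y)$ be $\eps_k^{-1/2}c_k(x_k+r_ky)$ minus its mean over a fixed ball compactly contained in $G$. Put $\Theta_k^*(y,s)=\eps_k^{-1}\Theta_k(x_k+r_ky,r_ks)$. Then
\begin{equation}\label{eq:Theta}
0\le\Theta^*_k(y,s)-\frac{\lambda_k(B_s(y))}{2s}\le s^{1/2}.
\end{equation}
We pass to subsequences without further mention.

\begin{lemma}[Blow-up limits]\label{lem:blow}
For a blow-up sequence, $v_k\weak v$ in $H^1_{\rm loc}(G)$ and $\lambda_k\to\lambda=\rho+\mu$, with nonnegative measures $\rho,\mu$ having the following properties.
\begin{itemize}
\item[(i)] There is $C_0=C_0(m,L)$ such that, for $\ol B_R(y)\subset G$ and $s\le R/2$,
\[
\sup_{B_{R/2}(y)}|\nabla v|^2\le C_0R^{-3}\lambda(\ol B_R(y)),\qquad
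\rho(\ol B_s(y))\le C_0(s/R)^2\lambda(\ol B_R(y)).
\]
\item[(ii)] There are a matrix measure $\D$ and a field $\T_0\in L^\infty_{\rm loc}(G)$ with
\[
\tr\D=\mu,\qquad|\D|\le C\mu,\qquad\dv(\T_0+\D)=0 .
\]
\item[(iii)] $\mu$ vanishes on every open set on which $v_k\to v$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Regard all functions as functions of $y$, and put $\tilde h_k=r_k\eps_k^{-1/2}h_k$ and $\tilde g_k=r_k^2\eps_k^{-1/2}g_k$. On compact sets, $\nabla v_k$ is bounded in $L^2$, while
\[
\int\tilde h_k^2\le C/K_k\to0,\qquad\int\tilde g_k^2\le L^2r_k/\eps_k\to0 .
\]
By (H1), $|\nabla_y\A_k|\le L(r_k+\eps_k^{1/2}|\nabla v_k|)$ off a plane. Hence $\A_k\to\A_0$ a.e., where $\A_0$ is constant on either side of a plane. For $\zeta$ supported in a fixed compact set, (H2) becomes
\begin{equation}\label{eq:outer}
\Big|\int\A_k\nabla v_k:\nabla\zeta\Big|\le L\int\big(\eps_k^{1/2}(|\nabla v_k|^2+\tilde h_k^2)+\tilde g_k\big)|\zeta|\le o(1)\|\zeta\|_{L^\infty}.
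\end{equation}
Thus $\dv(\A_0\nabla v)=0$.

Write $F(\A,X)$ and $\T(\A,X)$ for the expressions of Definition \ref{def:adm} with $X$ in place of $\nabla c$. Let $\mu$, $\D$, $\nu$ be the limit measures of
\[
F(\A_k,\nabla v_k-\nabla v),\qquad\T(\A_k,\nabla v_k-\nabla v),\qquad K_k\tilde h_k^2 .
\]
Mixed terms in $\nabla v$ and $\nabla v_k-\nabla v$ converge weakly to zero. Therefore $\lambda=\rho+\mu$ with $\rho=F(\A_0,\nabla v)\,dy+\nu$. Likewise $\T(\A_k,\nabla v_k)\to\T_0+\D$ with $\T_0=\T(\A_0,\nabla v)$.

To (i): After rescaling (H4), the argument of $\omega$ tends to zero. The last term becomes $R^{7/4}K_kr_k^{3/4}/\eps_k\le R^{7/4}K_kr_k^{1/4}\to0$. Hence $\nu(B_s(y))\le L(s/R)^2\nu(\ol B_R(y))$. Together with (F4), this gives (i).

To (ii): In three dimensions $\tr\T=3F-2F=F$, and $|\T|\le CF$. This gives the first two relations. The third follows from (H3), which becomes
\[
\Big|\int\T(\A_k,\nabla v_k):\nabla\psi\Big|\le L\int\tilde h_k^2|\nabla\psi|+L\int\big(r_k|\nabla v_k|^2+r_k\tilde h_k^2+\tilde g_k|\nabla v_k|\big)|\psi|\to0 .
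\]

To (iii): Take $\zeta=\chi(v_k-v)$ in \eqref{eq:outer}, with a cut-off function $\chi\ge0$. The left-hand side tends to $2\int\chi\,d\mu$.
\end{proof}

\begin{lemma}[Decay on very small balls]\label{lem:small}
There are $K_0$ and $\theta\in(0,\frac1{16}]$ with
\begin{equation}\label{eq:theta}
8C_0\theta+\theta^{1/2}<\tfrac12
\end{equation}
such that, for $K\ge K_0$ and every admissible quadruple, \eqref{eq:decay} holds on all balls with $\Theta(x,r)\le3K^{-4}$ and $C_*r^{1/4}\le1$.
\end{lemma}

\begin{proof}
Consider any sequence of such balls with $K_k\to\infty$. With $\eps_k=\Theta_k(x_k,r_k)$, it is a blow-up sequence in $B_1$, and $\lambda(B_1)\le2$. Lemma \ref{lem:blow} (i) with $R=\frac12$ gives
\begin{equation}\label{eq:rho}
\rho(\ol B_\theta)\le8C_0\theta^2,\qquad\sup_{B_{1/4}}|\nabla v|^2\le16C_0 .
\end{equation}
Apply (H5) on the rescaled ball $B_{4\theta}$. Its last two terms vanish in the limit, since $C_{*,k}r_k/\eps_k\le r_k^{1/4}$. As $v_k\to v$ in $L^2(B_{1/4})$, we obtain $\mu(\ol B_\theta)\le C_1\theta^3$ with $C_1=C_1(m,L)$.

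Now fix $\theta$ with $8C_0\theta+C_1\theta^2+\theta^{1/2}<\frac12$. By \eqref{eq:Theta}, $\limsup_k\Theta_k^*(0,\theta)<\frac12$. Hence there is no sequence of counterexamples with $K_k\to\infty$.
\end{proof}

We keep this $\theta$ and define $\gamma>0$ by $\theta^\gamma=\frac12$. \emph{Suppose from now on that Theorem \ref{thm:decay} is false.} Then for weights $K_k\to\infty$ there are admissible quadruples and balls with $\Theta_k\le K_k^{-4}$ on which \eqref{eq:decay} fails. For fixed $k$, the radii of these balls have a positive infimum, by Lemma \ref{lem:small}. We choose one such ball $B_{r_k}(x_k)$ with radius less than twice the infimum, and set $\eps_k=\Theta_k(x_k,r_k)\le K_k^{-4}$.

We call a blow-up sequence \emph{subordinate} if it uses these quadruples, weights and levels, with arbitrary centres and with radii at most $r_k$. For such a sequence, \eqref{eq:decay} can be iterated on rescaled balls of radius $s\le\frac12$. This gives
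\begin{equation}\label{eq:ind}
\Theta_k^*(y,s)\le1,\ s\le\tfrac12\quad\Longrightarrow\quad\Theta^*_k(y,s')\le C(s'/s)^\gamma\ \text{ for all }s'\le s .
\end{equation}

\begin{lemma}[Structure of the defect]\label{lem:struct}
Consider a subordinate sequence in $G$, and let $S=\spt\mu\subset G$.
\begin{itemize}
\item[(i)] If $\liminf_{s\to0}\mu(B_s(y))/(2s)<1$, then $y\notin S$. Moreover, there are $C,s_0>0$ such that $\Theta_k^*(\tilde y,s)\le Cs^\gamma$ for $|\tilde y-y|\le s_0$, $s\le s_0$ and large $k$.
\item[(ii)] $\mu(E)\ge\Ha^1(S\cap E)$ for all Borel sets $E\subset G$, and $\dv\D=0$.
\item[(iii)] Let $f(y)=|y-y_0|$ or $f(y)=y_3$, and let $a<a'$. Let $S'$ be relatively open in $S$. Assume that $S'\cap\{f\le t\}$ is compact for all $t<a'$ and nonempty for $t=a$. Then
\[
\Ha^1(S'\cap\{f<a'\})\ge2(a'-a).
\]
\item[(iv)] If $y\in S$ and $B_R(y)\subset G$, then $\mu(B_R(y))\ge2R$.
\end{itemize}
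\end{lemma}

\begin{proof}
To (i): By Lemma \ref{lem:blow} (i), there is a small $s$ with $\lambda(B_s(y))/(2s)+s^{1/2}<1$. Take $s_1<s$ close to $s$. By \eqref{eq:Theta}, $\Theta^*_k(\tilde y,s_1)\le1$ for $|\tilde y-y|\le(s-s_1)/2$ and large $k$. So \eqref{eq:ind} gives the stated bound. By Morrey's lemma, $v_k$ is bounded in $C^{0,\gamma/2}$ near $y$, and hence converges uniformly there. Lemma \ref{lem:blow} (iii) shows that $y\notin S$.

To (ii): The first claim follows from (i) and (F1). In particular $\Ha^2(S)=0$. Hence compact parts of $S$ can be cut off by functions with arbitrarily small $W^{1,1}$-norm. The field $\T_0$ is locally bounded and divergence-free in $G\setminus S$. It is therefore divergence-free in $G$, and so is $\D$.

To (iii): Let $t\in(a,a')$ be a point at which the monotone function $t\mapsto\mu(S'\cap\{f\le t\})$ is differentiable. We claim that $S'\cap\{f=t\}$ has at least two points. Suppose that it is contained in $\{p\}$.

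For small $\delta>0$, let $\eta\in C^1(\R;[0,1])$ equal $1$ on $(-\infty,t]$ and $0$ on $[t+\delta,\infty)$, with $|\eta'|\le2/\delta$. Let $\chi\in C_c^\infty(G)$ equal $1$ near $S'\cap\{f\le t+\delta\}$ and $0$ near $S\setminus S'$. We test $\dv\D=0$ with the Pohozaev field $\chi\,\eta(f)\,(y-p)$. Since $\tr\D=\mu$ and $|\D|\le C\mu$,
\[
\mu(S'\cap\{f<t\})\le\frac C\delta\int_{S'\cap\{t<f\le t+\delta\}}|y-p|\,d\mu .
\]
By compactness, $|y-p|\to0$ uniformly on the domain of integration as $\delta\to0$. This domain has $\mu$-measure $O(\delta)$. Hence $\mu(S'\cap\{f<t\})=0$, which is impossible for a nonempty relatively open subset of $\spt\mu$. The claim thus holds for a.e.\ $t\in(a,a')$, and (F2) gives (iii).

To (iv): Apply (iii) with $S'=S$, $y_0=y$, $a=0$, $a'=R$, and use (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We reach a contradiction by three successive blow-ups.

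\emph{Step 1: a point of density less than two.} The balls $B_{r_k}(x_k)$ form a subordinate sequence in $B_1$, with $\lambda(B_1)\le2$ and $\Theta_k^*(0,\theta)>\frac12$. By \eqref{eq:Theta}, \eqref{eq:theta} and \eqref{eq:rho}, the set $S$ meets $\ol B_\theta$. Lemma \ref{lem:struct} (iii) gives $\Ha^1(S)\ge2(1-\theta)>1$.

Let $\vartheta(y)=\limsup_{s\to0}\mu(B_s(y))/(2s)$. By (F1), $\Ha^1(\{\vartheta\ge2\})\le1$. So $S\cap\{\vartheta<2\}$ has positive $\Ha^1$-measure, and hence positive $\mu$-measure. In this set we choose a $\mu$-Lebesgue point $y_0$ of $d\D/d\mu$, with value $\D_0$ satisfying $\tr\D_0=1$.

\emph{Step 2: a single line.} For suitable $s_j\to0$, the measures $s_j^{-1}\mu(y_0+s_j\,\cdot)$ converge to a measure $\mu_0$ on $\R^3$. It satisfies $\mu_0(B_R)\le2\vartheta(y_0)R$ for all $R$. By Lemma \ref{lem:struct} (iv), also $\mu_0(\ol B_R)\ge2R$.

The rescalings of $\D$ converge to $\D_0\mu_0$, which is therefore divergence-free. So $\mu_0$ is invariant under translations along a nonzero row of $\D_0$. Admissibility is invariant under rotations, and we may assume that this row is parallel to $e_3$. Writing $y=(y',y_3)$, we have $\mu_0=\mu'\otimes dy_3$. Letting $R\to\infty$ in the upper bound gives $\mu'(\R^2)\le\vartheta(y_0)<2$.

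The rescalings of $\rho$ tend to zero by Lemma \ref{lem:blow} (i). A diagonal argument thus yields a subordinate sequence in $\R^3$ with $\lambda_k\to\mu_0$. The part $\rho$ of this new limit vanishes, by Lemma \ref{lem:blow} (i) with $R\to\infty$. Hence Lemma \ref{lem:struct} applies with $\mu=\mu_0$. By part (iv), every point of $\spt\mu'$ is an atom of mass at least $1$. Consequently
\[
\mu_0=\vartheta_0\,\delta_0\otimes dy_3,\qquad1\le\vartheta_0<2 .
\]
From here on, $\lambda_k$ and $\Theta_k^*$ refer to this second sequence.

\emph{Step 3: choice of a plane and a scale.} Fix $\vartheta_1\in(\vartheta_0,2)$, and let $P_s=\{|y'|<2,\ 0<y_3<s\}$. The continuous functions $s\mapsto\lambda_k(P_s)-\vartheta_1s$ converge to $(\vartheta_0-\vartheta_1)s$, uniformly on $[0,2]$. Their maximum points $a_k$ therefore tend to $0$. We move the origin to $a_ke_3$, which does not change the limit $\mu_0$. Then
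\begin{equation}\label{eq:slab}
\lambda_k(P_s)\le\vartheta_1s\qquad\text{for all }s\in(0,1].
\end{equation}
Put $\kappa=\theta^3$. We call a height $t\in(0,\frac12]$ \emph{clean} for the index $k$ if
\[
\Theta_k^*((y',t),\kappa t)\le\tfrac12\qquad\text{for all }|y'|\le1 .
\]
By \eqref{eq:Theta} and \eqref{eq:slab}, we have $\Theta^*_k((y',t),t)\le3$ for all these points. For fixed $k$, three applications of Lemma \ref{lem:small} show that all sufficiently small heights are clean. On the other hand, a fixed height $t$ is not clean for large $k$, because $\liminf_k\Theta_k^*(te_3,\kappa t)\ge\vartheta_0$.

So the infimum of the heights which are not clean is positive, and it tends to zero as $k\to\infty$. We can therefore choose $t_k\to0$ such that $t_k/2$ is clean and $t_k$ is not. Take $|y_k'|\le1$ with
\begin{equation}\label{eq:dirty}
\Theta_k^*((y_k',t_k),\kappa t_k)>\tfrac12 .
\end{equation}
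By Lemma \ref{lem:struct} (i), the points $(y_k',t_k)$ accumulate only on $\spt\mu_0$. Thus $y_k'\to0$.

\emph{Step 4: the line cannot turn back.} We rescale once more, about $(y_k',0)$ and by the factor $t_k$. By \eqref{eq:slab}, this gives a subordinate sequence in $\{y_3>0\}$. Let $\lambda,\rho,\mu,S$ now belong to its limit. Then
\begin{equation}\label{eq:slab2}
\lambda(\{0<y_3<s\})\le\vartheta_1s\qquad\text{for all }s>0 .
\end{equation}
Since $t_k/2$ was clean, $\lambda(B_{\kappa/2}(y))\le\kappa/2$ whenever $y_3=\frac12$. By Lemma \ref{lem:struct} (iv), $S$ does not meet the plane $\{y_3=\frac12\}$.

By \eqref{eq:dirty}, $\lambda(\ol B_\kappa(e_3))/(2\kappa)+\kappa^{1/2}\ge\frac12$. Lemma \ref{lem:blow} (i) with $R=\frac12$ and \eqref{eq:slab2} give $\rho(\ol B_\kappa(e_3))/(2\kappa)\le8C_0\kappa$. In view of \eqref{eq:theta}, $S$ meets $\ol B_\kappa(e_3)$.

Let $S'=S\cap\{y_3>\frac12\}$. Each set $S'\cap\{y_3\le t\}$ is closed, because $S$ avoids $\{y_3=\frac12\}$. It is bounded by \eqref{eq:slab2}, because $\mu(B_{1/4}(y))\ge\frac12$ at each of its points. Lemma \ref{lem:struct} (ii) and (iii) now give
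\[
\vartheta_1s\ge\Ha^1(S'\cap\{y_3<s\})\ge2(s-2)\qquad\text{for all }s>2 .
\]
As $\vartheta_1<2$, this is false for large $s$.
\end{proof}

\begin{corollary}[Compactness]\label{cor:comp}
Let $(c_k,\A_k,g_k,h_k)$ be admissible on $B$ with the same $L$ and $\omega$. Let $c_k\weak c$ in $H^1(B)$, and let $h_k$ be bounded in $L^2(B)$. Then there are a subsequence and a relatively closed set $\Sigma\subset B$ with $\Ha^1(\Sigma)<\infty$ such that $c_k\to c$ in $H^1_{\rm loc}(B\setminus\Sigma)$. Moreover, $c$ is locally H\"older continuous in $B\setminus\Sigma$.
\end{corollary}

\begin{proof}
We may assume that $(F_k+Kh_k^2)\,dx\to\lambda$ and, by (H1), that $\A_k$ converges a.e. Let $\Sigma$ be the set of $x\in B$ such that
\[
\lambda(\ol B_{2r}(x))/(2r)+r^{1/2}\ge\eps\qquad\text{whenever }\ol B_{2r}(x)\subset B .
\]
It is relatively closed, and $\Ha^1(\Sigma)\le2\lambda(B)/\eps$ by (F1).

If $x\notin\Sigma$, there is $r$ with $\Theta_k(y,r)\le\eps$ for all $y\in B_r(x)$ and large $k$. Iterating \eqref{eq:decay} and using Morrey's lemma, we find that $c_k$ is bounded in $C^{0,\gamma/2}$ near $x$. So it converges uniformly there. Then (H2) with $\zeta=\chi(c_k-c)$, for a cut-off function $\chi$, gives $\int\chi\A_k\nabla(c_k-c):\nabla(c_k-c)\to0$.
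\end{proof}

\section{Existence of weak solutions of (S)}\label{sec:ex}

For given $t,c,z$, the balance of forces has a unique solution $u[t,c,z]\in b(t)+H^1_D$. Testing the difference of two such equations and using Korn's inequality, we see that
\begin{equation}\label{eq:ucont}
t_k\to t,\quad(c_k,z_k)\to(c,z)\text{ in }L^2\quad\Longrightarrow\quad u[t_k,c_k,z_k]\to u[t,c,z]\text{ in }H^1 .
\end{equation}

\subsection{The incremental problem}

Fix $t$, a step $\sigma>0$, $z\in H^1(\Omega;[0,1])$ and $c_*\in H^1(\Omega;\R^m)$. Put $\M_*=\M(c_*,z)$. For $\varphi\in L^2$ with mean zero, let $\mathcal G\varphi$ be the solution with mean zero of the Neumann problem $-\dv(\M_*\nabla\mathcal G\varphi)=\varphi$. Set $\|\varphi\|_*^2=\int_\Omega\varphi\cdot\mathcal G\varphi$ and $E(v,c)=\E(b(t)+v,c,z)$. By the direct method, the problem
\begin{equation}\label{eq:incr}
\min\Big\{E(v,c)+\frac1{2\sigma}\|c-c_*\|_*^2:\ v\in H^1_D,\ c\in H^1,\ \int_\Omega c=\int_\Omega c_*\Big\}
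\end{equation}
has a solution $(v,c)$. Clearly $u:=b(t)+v=u[t,c,z]$.

We define $w=\bar w-\mathcal G(c-c_*)/\sigma$. The constant $\bar w$ is fixed by requiring $\int_\Omega w\cdot a=\langle\xi(u,c,z),a\rangle$ for all $a\in\R^m$. It is bounded in terms of the $H^1$-norms of $u$ and $c$.

The derivative of $E$ along constant shifts of $c$ is continuous on $H^1_D\times H^1$. Comparing $(v,c)$ with $(\tilde v,\tilde c-a)$, where $a$ is the mean of $\tilde c-c$, we therefore obtain
\begin{equation}\label{eq:sub}
E(\tilde v,\tilde c)\ge E(v,c)+\int_\Omega w\cdot(\tilde c-c)-o(\|\tilde c-c\|_{L^2})\quad\text{as }(\tilde v,\tilde c)\to(v,c)\text{ in }H^1_D\times H^1 .
\end{equation}
In particular, $w=\xi(u,c,z)$.

A \emph{chart} is a $C^2$-diffeomorphism $\Psi$, defined near the closure of a ball $B=B_R(0)$ with $R\le1$, of one of two types. Either $\Psi(B)\subset\Omega$; or $B\cap\Psi^{-1}(\Omega)=B^+:=B\cap\{x_3>0\}$, and the flat part of $\partial B^+$ is mapped into $D$ or into $\partial\Omega\setminus\ol D$. Countably many charts cover $\ol\Omega\setminus Z$.

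In a chart, we write $c,v,w$ also for their compositions with $\Psi$. The gradient energy takes the form $\frac12\int\A\nabla c:\nabla c$, where
\[
\A X:X=|\det\nabla\Psi|\;\G(c)\big(X(\nabla\Psi)^{-1}\big):\big(X(\nabla\Psi)^{-1}\big).
\]
We set
\[
g=1+|c|^3+|w|+|\nabla v|,\qquad
h^2=\begin{cases}1+|c|^2+|\nabla v|^2&\text{in case (a)},\\0&\text{in case (b)}.\end{cases}
\]
In a boundary chart, let $Q=\mathrm{diag}(1,1,-1)$. We extend $c,g,h$ evenly to $B$, and extend $\A$ by $\A(Qx)X:X=\A(x)(XQ):(XQ)$.

\begin{lemma}[Admissibility]\label{lem:adm}
In every chart, $(c,\A,g,h)$ is admissible. Apart from the fixed data, $L$ and $\omega$ depend only on the chart and on a bound for $\|c\|_{H^1}+\|v\|_{H^1}+\|w\|_{L^2}$. In particular, they do not depend on $\sigma$.
\end{lemma}

\begin{proof}
We treat a boundary chart. For an interior chart, omit the reflection. Condition (H1) follows from (A2) and $H^1\subset L^6$.

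To (H2): We have $|\Wch_{,c}|+|\Wel_{,c}|\le C(g+h^2)$ in both cases. Test $w=\xi(u,c,z)$ with $\zeta+\zeta(Q\,\cdot)$ on $B^+$.

To (H3): Since $\T(Qx)=Q\T(x)Q$,
\[
\int_B\T:\nabla\psi=\int_{B^+}\T:\nabla\tilde\psi,\qquad\tilde\psi:=\psi+Q\psi(Q\,\cdot).
\]
The field $\tilde\psi$ is tangent to $\{x_3=0\}$. So $X_s=\mathrm{id}+s\tilde\psi$ is a diffeomorphism of $B^+$ for small $|s|$. In \eqref{eq:sub} we take $\tilde c=c\circ X_s$, together with $\tilde v=v\circ X_s$ in case (a) and $\tilde v=v$ in case (b). Note that $(\tilde c-c)/s\to\nabla c\,\tilde\psi$ in $L^2$. We compute the derivatives at $s=0$.

After the substitution $y=X_s(x)$, the gradient energy has derivative
\[
-\int_{B^+}\T:\nabla\tilde\psi+O\Big(\int_{B^+}|\nabla c|^2|\tilde\psi|\Big).
\]
In case (a), the elastic density does not contain $z$. Its explicit dependence on $x$, through $\nabla\Psi$ and $\nabla b$, is of class $C^1$. The same substitution bounds the derivative of the elastic energy by $C\int h^2(|\nabla\tilde\psi|+|\tilde\psi|)$. In case (b), we have $|\Wel_{,c}|\le Cg$, and direct differentiation gives the bound $C\int g|\nabla c||\tilde\psi|$. This last bound also holds for the chemical energy and for the term containing $w$. Using both signs of $s$, we obtain (H3).

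To (H4): Only case (a) matters. For large $L$, let $\omega(\ell)\in[0,1]$ be the smallest number which makes the inequality true for all minimizers under consideration and all balls with $r+r^{-1}\int_{B_r}|\nabla c|^2\le\ell$. We must show $\omega(0+)=0$.

Otherwise there are $\eta>0$ and a sequence of minimizers and balls with $r_k+r_k^{-1}\int_{B_{r_k}}|\nabla c_k|^2\to0$ and
\begin{equation}\label{eq:H4}
\int_{B_{s_k}}h_k^2>\big[L(s_k/r_k)^2+\eta\big]\int_{B_{r_k}}h_k^2+r_k^{7/4}.
\end{equation}
If $L\ge16$, then $s_k\le r_k/4$. By symmetry, the centres may be taken in $\{x_3\ge0\}$. Rescale $B_{r_k}$ to the unit ball and normalize $\int h_k^2$ to $1$. Since $\int_{B_r}(1+|c|^2)\le Cr^2=o(r^{7/4})$, the contributions of $1+|c|^2$, $e^*(c)$ and $e(b)$ tend to zero.

The coefficients of the linear equation for $v_k$ converge boundedly in measure to constants. Subtract constants from $v_k$ if the Dirichlet boundary does not meet $B_{7/8}$. The weak limit $v_\infty$ then solves, in the part of $B_{7/8}$ above the limiting boundary plane, a system of linear elasticity with constant coefficients. It satisfies a homogeneous Dirichlet or traction condition on that plane, if the plane is present.

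After a vanishing translation which fixes the plane, test the equation with $\chi^2(v_k-v_\infty)$, where $\chi$ is a cut-off function. Korn's inequality gives strong $H^1$-convergence in $B_{3/4}$. By classical linear regularity, $|\nabla v_\infty|\le C$ in $B_{1/2}$, with $C$ independent of $L$. The left-hand side of \eqref{eq:H4} is thus at most $C(s_k/r_k)^3+o(1)$ after normalization. This is a contradiction if $L\ge C$.

To (H5): Here $C_*$ denotes constants which may depend on $\sigma$. For $\zeta\in H^1(\Omega;\R^m)$ with $\|\zeta\|_{L^6}\le C$, we claim that
\[
E(v,c)\le E(v,c+\zeta)+C_*\|\zeta\|_{L^2}.
\]
We may assume $E(v,c+\zeta)\le E(v,c)$. Subtracting the mean of $\zeta$ then changes $E(v,c+\zeta)$ by at most $C\|\zeta\|_{L^2}$. It produces a competitor in \eqref{eq:incr} whose penalty differs from that of $c$ by at most $C_*\|\zeta\|_{L^2}$. This proves the claim.

Adding $\zeta$ raises the chemical and elastic energies by at most $C\|\zeta\|_{L^2}+C\int_{\{\zeta\ne0\}}h^2$. Hence
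\[
\int_{\{\zeta\ne0\}}|\nabla c|^2\le C\int_{\{\zeta\ne0\}}\big(|\nabla(c+\zeta)|^2+h^2\big)+C_*\|\zeta\|_{L^2}.
\]
Applied to the two half balls separately, this also holds for $\zeta\in H^1_0(B)$. Let $r/2\le s<s'\le r$, and take $\zeta=-\chi(c-(c)_r)$ with a cut-off function $\chi$ between $B_s$ and $B_{s'}$. By Young's inequality,
\[
\int_{B_s}|\nabla c|^2\le C\int_{B_{s'}\setminus B_s}|\nabla c|^2+\frac C{(s'-s)^2}\int_{B_r}|c-(c)_r|^2+C\int_{B_r}h^2+C_*r^2 .
\]
Filling the hole and iterating as in \cite{GG82} yields (H5).
\end{proof}

\begin{lemma}[Closedness of the chemical potential]\label{lem:closed}
Let $(u_k,c_k,w_k)$ come from problems \eqref{eq:incr} with data $(t_k,\sigma_k,z_k,c_{*,k})$. Let $t_k\to t$ and $(c_k,z_k,w_k)\weak(c,z,w)$ in $H^1$. Then $w=\xi(u[t,c,z],c,z)$. Moreover, $c$ is locally H\"older continuous in $\ol\Omega$ outside a compact set of $\sigma$-finite $\Ha^1$-measure.
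\end{lemma}

\begin{proof}
By \eqref{eq:ucont}, $u_k\to u=u[t,c,z]$ in $H^1$. Hence $\Wel_{,c}$ and $\Wch_{,c}$ converge in $L^1$. Apply Lemma \ref{lem:adm} and Corollary \ref{cor:comp} in countably many charts, and take a diagonal subsequence. We obtain a compact set $\Sigma$ of $\sigma$-finite $\Ha^1$-measure with $Z\subset\Sigma\subset\ol\Omega$. Near each point of $\ol\Omega\setminus\Sigma$, we have $c_k\to c$ strongly in $H^1$, and $c$ is H\"older continuous.

By (F3), there are $\chi_j\in H^1(\R^3;[0,1])$ which equal $1$ near $\Sigma$ and tend to $0$ in $H^1$ and a.e. Let $\zeta\in H^1\cap L^\infty$. Test $w_k=\xi(u_k,c_k,z_k)$ with $(1-\chi_j)\zeta$, and let $k\to\infty$. Then let $j\to\infty$, using dominated convergence and $\zeta\otimes\nabla\chi_j\to0$ in $L^2$.
\end{proof}

\subsection{Time discretization and passage to the limit}

Let $\tau>0$ with $T/\tau\in\mathbb N$, put $t_j=j\tau$, and let $(u_0,c_0,z_0)=(u^0,c^0,z^0)$. Given the state with index $j-1$, put $u'_{j-1}(s)=u_{j-1}+b(s)-b(t_{j-1})$. We define $z_j$ as the minimizer of
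\[
\E(u_{j-1}'(t_j),c_{j-1},z)+\int_\Omega\Big(\alpha(z_{j-1}-z)+\frac\beta{2\tau}|z-z_{j-1}|^2\Big)\quad\text{among }z\in H^1,\ z\le z_{j-1}.
\]
This functional is strictly convex and does not increase when $z$ is replaced by $z^+$. So $z_j\ge0$. For bounded $\zeta\le0$ in $H^1$,
\begin{equation}\label{eq:dVI}
0\le\int_\Omega\nabla z_j\cdot\nabla\zeta+\Big(\Wel_{,z}(e(u'_{j-1}(t_j)),c_{j-1},z_j)-\alpha+\beta\frac{z_j-z_{j-1}}\tau\Big)\zeta .
\end{equation}
For $\sigma\in(0,\tau]$, let $(u_{j,\sigma},c_{j,\sigma},w_{j,\sigma})$ come from \eqref{eq:incr} with data $(t_j,\sigma,z_j,c_{j-1})$. This is De Giorgi's variational interpolation \cite{AGS08}. The choice $\sigma=\tau$ defines $(u_j,c_j,w_j)$. We set
\[
d_j(\sigma)=\int_\Omega\M(c_{j-1},z_j)\nabla w_{j,\sigma}:\nabla w_{j,\sigma}=\sigma^{-2}\|c_{j,\sigma}-c_{j-1}\|_*^2 .
\]

\begin{lemma}[A priori estimates]\label{lem:apriori}
With $\E_j=\E(u_j,c_j,z_j)$, we have
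\begin{multline}\label{eq:dEI}
\E_j+\int_\Omega\Big(\alpha|z_j-z_{j-1}|+\frac\beta\tau|z_j-z_{j-1}|^2\Big)+\frac12\int_0^\tau\big(d_j(\tau)+d_j(\sigma)\big)\,d\sigma\\
\le\E_{j-1}+\int_{t_{j-1}}^{t_j}\!\int_\Omega\Wel_{,e}(e(u'_{j-1}(s)),c_{j-1},z_{j-1}):e(\partial_tb)\,dx\,ds .
\end{multline}
The sum over $j$ of the dissipation terms is bounded independently of $\tau$. So are the $H^1$-norms of $u_{j,\sigma}$, $c_{j,\sigma}$ and $z_j$. Finally, $\|c_{j,\sigma}-c_{j-1}\|_*^2\le C\tau$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:dEI} equals $\E(u'_{j-1}(t_j),c_{j-1},z_{j-1})$. The functional defining $z_j$ is strongly convex in $L^2$ with modulus $\beta/\tau$. Hence replacing $z_{j-1}$ by $z_j$ lowers this energy by at least the first integral in \eqref{eq:dEI}.

Let $\phi(\sigma)$ be the minimum in \eqref{eq:incr}. It is concave in $1/\sigma$, and hence locally Lipschitz. Wherever it is differentiable, $\phi'(\sigma)=-\frac12d_j(\sigma)$. Moreover,
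\[
\phi(\sigma)\le\E(u'_{j-1}(t_j),c_{j-1},z_j),\qquad\phi(\tau)=\E_j+\tfrac\tau2d_j(\tau).
\]
Integrating $\phi'$ proves \eqref{eq:dEI}.

The last term of \eqref{eq:dEI} is at most $C(1+\E_{j-1})\int_{t_{j-1}}^{t_j}\|\partial_tb\|_{H^1}$. The bounds now follow from the discrete Gronwall lemma, the bound on $\phi(\sigma)$, conservation of mass and Korn's inequality.
\end{proof}

For $t\in(t_{j-1},t_j]$, let $w_\tau(t)=w_j$ and $\tilde w_\tau(t)=w_{j,t-t_{j-1}}$. Let $\hat c_\tau$ and $\hat z_\tau$ be the piecewise affine interpolants.

\begin{lemma}[Convergence properties]\label{lem:conv}
Along a sequence $\tau\to0$, there is $(u,c,w,z)$ satisfying Definition \ref{def:weak} (i), with $u(t)=u[t,c(t),z(t)]$, such that:
\begin{itemize}
\item[(i)] $\hat c_\tau\weak c$ in $H^1(0,T;(H^1)')$, $\hat z_\tau\weak z$ in $H^1(0,T;L^2)$ and $w_\tau\weak w$ in $L^2(0,T;H^1)$.
\item[(ii)] Fix $t\in(0,T]$, and let $j$ be such that $t\in(t_{j-1},t_j]$. For any $\sigma\in(0,\tau]$, we have $c_{j-1},c_{j,\sigma}\weak c(t)$ and $z_{j-1},z_j\weak z(t)$ in $H^1$, and $u_{j-1},u_{j,\sigma}\to u(t)$ in $H^1$.
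\item[(iii)] $w(t)=\xi(u(t),c(t),z(t))$ for a.e.\ $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{lem:apriori}, the bound on $\bar w$, the Arzel\`a--Ascoli theorem and \eqref{eq:ucont}.

To (iii): Fix a smooth $\zeta$, and put $a_\tau(t)=\int_\Omega w_\tau(t)\cdot\zeta-\langle\xi(u(t),c(t),z(t)),\zeta\rangle$. Then $|a_\tau|\le C(1+\|w_\tau\|_{H^1})$. For $R\ge1$, let $I_\tau=\{t:\|w_\tau(t)\|_{H^1}\le R\}$. Lemma \ref{lem:closed}, applied to arbitrary subsequences, shows that $1_{I_\tau}(t)a_\tau(t)\to0$ for every $t>0$. By dominated convergence, $\int_{I_\tau}|a_\tau|\to0$. The integral over the complement of $I_\tau$ is at most $C/R$, since $w_\tau$ is bounded in $L^2(0,T;H^1)$. Hence $a_\tau\to0$ in $L^1(0,T)$.

This proves the identity for a.e.\ $t$ and for all $\zeta$ in a countable dense subset of $C^1(\ol\Omega;\R^m)$. Every $\zeta\in H^1\cap L^\infty$ is a limit of such functions, in $H^1$ and boundedly a.e.
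\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Items (i) and (iii) of Definition \ref{def:weak} and the second identity in \eqref{eq:pot} are contained in Lemma \ref{lem:conv}. For the first identity, pass to the limit in $\partial_t\hat c_\tau=\dv(\M(c_{j-1},z_j)\nabla w_\tau)$. The mobilities converge boundedly in measure.

To (iv): Multiply \eqref{eq:dVI} by a bounded nonnegative function of time and integrate. By Lemma \ref{lem:conv} (ii), the term $\Wel_{,z}$ converges in $L^1$. The other terms converge weakly. Conclude with a countable family of test functions, as above.

To (v): Fix a time $s$ at which Lemma \ref{lem:conv} (iii) holds. By Lemma \ref{lem:closed}, every weak limit point in $H^1$ of $w_\tau(s)$ or of $\tilde w_\tau(s)$ equals $w(s)$. With $j$ such that $s\in(t_{j-1},t_j]$, it follows that
\[
\liminf_{\tau\to0}\tfrac12\big(d_j(\tau)+d_j(s-t_{j-1})\big)\ge\int_\Omega\M(c(s),z(s))\nabla w(s):\nabla w(s).
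\]
Sum \eqref{eq:dEI} up to the first node $t_j\ge t$. Use Fatou's lemma for the diffusive term, and weak lower semicontinuity for the other terms on the left. The work term converges by Lemma \ref{lem:conv} (ii) and dominated convergence. This gives (v).

Finally, by Fatou's lemma, $w_\tau(t)$ has a bounded subsequence in $H^1$ for a.e.\ $t$. The H\"older continuity of $c(t)$ then follows from Lemma \ref{lem:closed}.
\end{proof}

\end{document}
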